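\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\scprod}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\mathrm{Homeo}_0}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthmA}{Theorem A}
\newtheorem*{mainthmB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

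\title[Bounded deviations without rotation factors]{Bounded rotational deviations without rotation factors in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A conservative totally irrational pseudo-rotation of the $2$-torus with uniformly bounded rotational deviations is semi-conjugate to a translation. We prove that this analogue of Poincaré's theorem, due to Jäger and extended by Jäger--Tal and Kocsard, fails in every dimension $d\geq 3$ and for every totally irrational rotation vector: there are ergodic volume-preserving examples with no non-trivial Kronecker factor at all. For $d\geq 4$ we construct examples of class $C^\infty$, with arbitrarily small deviations, in any $C^\infty$ neighborhood of any translation. The method also yields smooth ergodic volume-preserving diffeomorphisms which are semi-conjugate to a minimal translation of the same torus and are not minimal.
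\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this work we determine the dimensions in which recurrence and bounded rotational deviations force a torus homeomorphism to have an irrational rotation as a topological factor.

Let $f$ be a homeomorphism of $\T^d=\R^d/\Z^d$ homotopic to the identity, and let $\alpha\in\R^d$ be \emph{totally irrational}, meaning that the translation $T_\alpha$ of $\T^d$ is minimal. If $f$ is semi-conjugate to $T_\alpha$ by a map homotopic to the identity, then $f$ has \emph{uniformly bounded rotational deviations}: for a suitable lift $\tilde f$ and some $C>0$,
\begin{equation}
  \label{eq:bd}
  \abs{\tilde f^n(x)-x-n\alpha}\leq C,\quad\forall x\in\R^d,\ \forall n\in\Z.
\end{equation}
On the circle the converse is Poincaré's theorem. In higher dimensions, the basic problem is to decide under which recurrence assumptions the converse remains true.

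For minimal homeomorphisms it holds in every dimension, by the Gottschalk--Hedlund theorem \cite{GH}; see \cite[Proposition A]{JaegerLin}. In dimension two, minimality can be dropped. Jäger \cite[Theorem C]{JaegerLin} proved the converse for area-preserving homeomorphisms, and Jäger and Tal \cite{JT} obtained a version in which deviations are bounded in only one rational direction. Kocsard \cite[Theorem A and Corollary 1.1]{Kocsard} extended both results to non-wandering homeomorphisms and, more generally, to those with small wandering domains. In Dehn twist classes, Corrêa and Kocsard \cite{CK} have recently removed every hypothesis on the wandering set.

In the opposite direction, there are homeomorphisms satisfying \eqref{eq:bd} which are not semi-conjugate to $T_\alpha$; see \cite[Proposition 2.1]{JaegerBMM} for every $d\geq 2$, and \cite[\S 3]{Kocsard}. All these examples rely on wandering open sets. They leave open the possibility that the conservative theorem, like the minimal one, is valid in all dimensions, at least for smooth maps. Our main result rules this out, even arbitrarily close to the translations.

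\begin{mainthmA}
  Let $d\geq 4$, $0\leq d_0\leq d$ and $\eps>0$. Every $C^\infty$ neighborhood of every translation of $\T^d$ contains a volume-preserving $C^\infty$ diffeomorphism $f$ with the following properties, for some totally irrational $\alpha\in\R^d$:
  \begin{enumerate}[(i)]
  \item estimate \eqref{eq:bd} holds with $C=\eps$;
  \item $(f,\Leb)$ is measurably isomorphic to $(T_\alpha,\Leb)$, through a map which is continuous outside a compact set of measure zero;
  \item $f$ is not minimal;
  \item the eigenvalues of $f$ that have a continuous eigenfunction are exactly the numbers $e^{2\pi i\scprod{\ell}{\alpha}}$ with $\ell\in\Z^{d_0}\times\{0\}^{d-d_0}$.
  \end{enumerate}
  In particular, for $d_0=0$, the diffeomorphism $f$ is ergodic and has no non-trivial Kronecker factor. So no irrational circle rotation is a topological factor of $f$.
\end{mainthmA}

The rotation vectors in Theorem A are Liouville. In the topological category, which is the setting of \cite{JaegerLin,JT,Kocsard}, we can prescribe the rotation vector and include dimension three.

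\begin{mainthmB}
  Let $d\geq 3$ and let $\alpha\in\R^d$ be any totally irrational vector. There is a volume-preserving homeomorphism $f$ of $\T^d$ which satisfies \eqref{eq:bd}, is measurably isomorphic to $T_\alpha$, and has no non-trivial Kronecker factor. Moreover, $f$ is the time-one map of a volume-preserving continuous flow.
\end{mainthmB}

This gives the exact range of validity of the theorems of Poincaré, Jäger and Kocsard on pseudo-rotations:

\begin{corollary}
  \label{cor:dimension}
  For a totally irrational $\alpha\in\R^d$, the following are equivalent:
  \begin{enumerate}
  \item $d\leq 2$;
  \item every non-wandering homeomorphism of $\T^d$ satisfying \eqref{eq:bd} is a topological extension of $T_\alpha$;
  \item every ergodic volume-preserving homeomorphism of $\T^d$ satisfying \eqref{eq:bd} has an irrational circle rotation as a topological factor.
  \end{enumerate}
\end{corollary}

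The other extreme case of Theorem A, $d_0=d$, is a smooth conservative counterpart of Denjoy's examples. Recall that $f$ is \emph{$C^0$-rigid} when $f^{n_j}\to\id$ uniformly for some sequence $n_j\to\infty$. Working on $\T^2$, Wang and Zhang \cite[\S 1]{WZ} asked whether a $C^2$ conservative extension of a minimal translation must be minimal. They also asked whether a smooth conservative irrational pseudo-rotation with bounded deviations must be $C^0$-rigid. The corresponding questions in dimension $d\geq 4$ both have a negative answer:

\begin{corollary}
  \label{cor:denjoy}
  For every $d\geq 4$ there is an ergodic volume-preserving $C^\infty$ diffeomorphism of $\T^d$ which is semi-conjugate to a minimal translation of $\T^d$ by a map homotopic to the identity, and which is neither minimal nor $C^0$-rigid.
\end{corollary}

We do not know whether Theorem A holds for $d=3$. Nor do we obtain smooth examples which are symplectic or have a Diophantine rotation vector.

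\subsection{Strategy of the proofs}
\label{sec:strategy}

Estimate \eqref{eq:bd} always provides a measurable semi-conjugacy \cite[\S 2]{JaegerLin}, so the task is to make it discontinuous while keeping its displacement bounded. We do so by inserting infinitely many displacements of a fixed size along disjoint thin tubes, which accumulate on a nowhere dense invariant set.

For homeomorphisms one can first build the invariant set and then place the tubes. This is done in \S\ref{sec:topological}, where we prove Theorem B. There we use towers in the manner of Rees \cite{Rees} and Béguin, Crovisier and Le Roux \cite{BCL}. We also use the known phenomenon of continuous coboundaries with bounded discontinuous transfer function; see \cite{Quas}, and compare with the annulus example in \cite[\S 4]{JT}. Transitive non-minimal extensions of translations were constructed earlier in \cite{BCJL}, in a non-conservative setting.

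The corollaries are proved in \S\ref{sec:corollaries}. There we also show that a $C^0$-rigid homeomorphism satisfying \eqref{eq:bd} is minimal. This explains the main difficulty in Theorem A. Our maps are limits of conjugates of rational translations, as in the method of Anosov and Katok \cite{AK}. But if each new denominator is taken as large as one likes after the conjugacy has been chosen, the limit is rigid and the factor exists. So the conjugacy of step $k$ has to magnify scales that belong to \emph{later} steps, and then the usual convergence argument breaks down.

In \S\ref{sec:conjugacies} we construct conjugacies that overcome this. The rotation vector is modified in one coordinate at a time, in cyclic order. Alternating frequencies of this kind go back to Yoccoz \cite{Yoccoz} and were used by Fayad \cite{Fayad} to obtain mixing. The conjugacy of step $k$ runs a flow for a long time and then slowly undoes it, somewhat like a Wilson plug \cite{Wilson}. It has two key properties. First, it maps a neighborhood of the punctured $2$-skeleton of a fine grid into a similar set for a coarser grid (Lemma~\ref{lem:nested}), and this keeps the tubes disjoint. Second, the resulting perturbation of the dynamics is supported in a thin neighborhood of a coordinate circle (Lemma~\ref{lem:step}), where the flows of the preceding $d-1$ steps are switched off. In \S\ref{sec:proofA} we deduce smooth convergence from the second property, and bounded deviations from the first one.

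\section{Preliminaries and notations}
\label{sec:prelim}

\subsection{Tori and torus homeomorphisms}

We write $\abs{\cdot}$ for the Euclidean norm, $e_1,\ldots,e_d$ for the canonical basis of $\R^d$, and $\norm{t}$ for the distance from $t\in\T=\R/\Z$ to $0$. Lebesgue measure on a torus is denoted by $\Leb$, and \emph{volume-preserving} and \emph{ergodic} always refer to it. The group of homeomorphisms of $\T^d$ homotopic to the identity is $\Homeo(\T^d)$. The support of a homeomorphism is the closure of the set of points it moves. We often write composition as juxtaposition.

We shall use the Oxtoby--Ulam theorem \cite{OU}: every non-atomic Borel probability measure on $\T^d$ with full support is the image of $\Leb$ under a homeomorphism.

\subsection{Kronecker factors and eigenfunctions}

A \emph{non-trivial Kronecker factor} of $f$ is a topological factor which is a minimal translation of a compact abelian group with more than one point. Composing the semi-conjugacy with a non-trivial character gives a non-constant continuous \emph{eigenfunction}, that is, a solution of $\phi\circ f=\lambda\phi$. So, to exclude such factors, it suffices to exclude such eigenfunctions.

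Given a Borel map $u\colon\T^d\to\T^d$, we call $a\in\T^d$ an \emph{essential limit} of $u$ at $x$ if $\Leb(V\cap u^{-1}(V'))>0$ for all neighborhoods $V$ of $x$ and $V'$ of $a$.

\begin{lemma}
  \label{lem:eigen}
  Let $f$ be a volume-preserving homeomorphism of $\T^d$ and $\alpha$ be totally irrational. Suppose $u\colon\T^d\to\T^d$ is Borel, injective on a set of full measure, and $u\circ f=T_\alpha\circ u$ almost everywhere. Then:
  \begin{enumerate}[(i)]
  \item $u$ is an isomorphism from $(f,\Leb)$ to $(T_\alpha,\Leb)$, and the measurable eigenfunctions of $f$ are the multiples of $\phi_\ell:=e^{2\pi i\scprod{\ell}{u}}$, $\ell\in\Z^d$;
  \item if the essential limits of $u$ at some point include a segment $\{a+tv:0<t<1\}$, and $\scprod{\ell}{v}\neq 0$, then $\phi_\ell$ does not agree almost everywhere with a continuous function.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By unique ergodicity of $T_\alpha$ we have $u_*\Leb=\Leb$. An injective Borel map has a Borel inverse, and (i) follows. A continuous version of $\phi_\ell$ would take, at the point in (ii), all the values $e^{2\pi i\scprod{\ell}{a+tv}}$ with $0<t<1$, which is absurd.
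\end{proof}

\subsection{Estimates on derivatives}
\label{sec:estimates}

For $r\geq 1$, let $\norm{\cdot}_r$ be the $C^r$ norm. For a smooth diffeomorphism $g$ of $\T^d$ we put
\begin{displaymath}
  [g]_r:=\max_{1\leq l\leq r}\ \sup_x\ \max\left\{1,\ \norm{D^lg(x)}^{1/l},\ \norm{D^l(g^{-1})(x)}^{1/l}\right\}.
\end{displaymath}
The symbol $C_r$ stands for constants that depend only on $r$ and $d$, and may change from line to line. We need four standard facts.
\begin{enumerate}[(E1)]
\item $[gh]_r\leq C_r[g]_r[h]_r$.
\item If $\norm{\psi-\id}_r\leq 1$, then $\norm{P\psi P^{-1}-\id}_r\leq C_r[P]_{r+1}^{2r+1}\norm{\psi-\id}_r$.
\item If $g$ is the time-one map of a vector field $Y$, then $[g]_r\leq\exp\big(C_r(1+\norm{Y}_r)\big)$. If $\norm{Y}_r\leq 1$, then $\norm{g-\id}_r\leq C_r\norm{Y}_r$.
\item If $\Psi_k$ are smooth diffeomorphisms and $\Sigma_r:=\sum_k\norm{\Psi_k-\id}_r<\infty$ for every $r$, then $\Psi_k\cdots\Psi_1$ converges in $C^\infty$ to a diffeomorphism $\Psi$. Moreover, $\norm{\Psi-\id}_r\leq C_r\Sigma_r$ when $\Sigma_r\leq 1/C_r$.
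\end{enumerate}
Here (E1) is Faà di Bruno's formula, and (E2) follows from it after writing $P\psi-P$ as the integral of $DP$ along segments. For $\norm{Y}_r\leq 1$, (E3) follows from Gronwall's inequality; the general case is obtained by subdividing the time interval and using (E1). Finally, (E4) follows by induction from $\norm{\Psi_k\Phi-\Phi}_r\leq C_r\norm{\Psi_k-\id}_r$, valid whenever $\norm{\Phi-\id}_r\leq 1$.

\section{Exceptional invariant sets as an obstruction to rotation factors}
\label{sec:topological}

This section is devoted to Theorem B. It is independent of the proof of Theorem~A.

\subsection{Non-minimal conservative extensions}

\begin{proposition}
  \label{pro:base}
  Let $m\geq 2$ and let $\beta\in\R^m$ be totally irrational. There are a volume-preserving homeomorphism $g$ of $\T^m$ isotopic to the identity, and a continuous map $p\colon\T^m\to\T^m$ homotopic to the identity, such that $pg=T_\beta p$, the map $p$ is injective on a set of full measure, and the $g$-orbit of $0$ is not dense.
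\end{proposition}

\begin{proof}
  Write $T=T_\beta$. We consider cubes $D=(-a,a)^m$ with $0<a<1/4$ and $a\notin\Z+\Z\beta_i$ for all $i$. By minimality, the first return time to $D$ is bounded by some integer $R(D)$. Cut $D$ along the hypersurfaces $\{x_i=\pm a-j\beta_i\}$, for $1\leq i\leq m$ and $0\leq j\leq R(D)$. This leaves finitely many open boxes, the \emph{cells} of $D$. The return time has a constant value $r(A)$ on each cell $A$. The \emph{floors} $T^j(A)$, $0\leq j<r(A)$, are pairwise disjoint, and by the choice of $a$ they cover the $T$-orbit of $0$. Fix $N(D)\geq R(D)$ such that each cell $A$ contains a point $l\beta$ with $\abs{l}+r(A)\leq N(D)$.

  We shall define a closed ball $U$, a nested sequence of such cubes $D_n$, and volume-preserving homeomorphisms $h_n$ such that
  \begin{enumerate}[(a)]
  \item $h_n=\id$ on $D_n\cup T^{-1}(D_n)$;
  \item $h_n(l\beta)\notin U$ for $\abs{l}\leq N(D_n)$.
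  \end{enumerate}
  Start with any $D_1$, with $h_1=\id$, and with a ball $U$ avoiding the finitely many points in (b).

  Suppose $D_n$ and $h_n$ are given. Call a point $x$ of a cell $A$ of $D_n$ \emph{safe} if $h_n(T^jx)\notin U$ for $0\leq j<r(A)$. The set of safe points is open and, by (b), it meets every cell. It also contains $0$ and $-\rho\beta$, where $\rho\geq 1$ is least such that $-\rho\beta\in D_n$. Choose $D_{n+1}$ with $\diam D_{n+1}\leq 2^{-n}$, so small that the closures of $D_{n+1}$ and $T^{-\rho}(D_{n+1})$ are disjoint and consist of safe points.

  After removing these two closed cubes, each cell is still connected, because $m\geq 2$, and still contains an open set of safe points. Hence there is a volume-preserving diffeomorphism $\mu$, compactly supported in what remains of the cells, which sends each of the finitely many points
  \begin{displaymath}
    l\beta\in D_n,\qquad \abs{l}\leq N(D_{n+1})+R(D_n),
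  \end{displaymath}
  to a safe point. Indeed, we can move the unsafe ones one at a time inside thin neighborhoods of arcs. Put $M_n:=T^j\mu T^{-j}$ on each floor $T^j(A)$, and $M_n:=\id$ elsewhere. Taking those neighborhoods thin enough, we have $\Leb(\supp M_n)\leq 2^{-n}$. By construction, $h_{n+1}:=h_nM_n$ satisfies (a) and (b) at step $n+1$.

  Let $g_n:=h_nTh_n^{-1}$. The commutator $\psi_n:=M_nTM_n^{-1}T^{-1}$ is the identity outside $D_n$, so (a) gives $g_{n+1}=\psi_ng_n$. Therefore all the maps $g_l$ with $l\geq n$ send $T^{-1}(D_n)$ onto $D_n$ and coincide outside $T^{-1}(D_n)$. So $g_n$ and $g_n^{-1}$ converge uniformly, and $g:=\lim g_n$ is a volume-preserving homeomorphism. Since $gT^{-1}$ is supported in $\overline{D_1}$, Alexander's trick shows that $g$ is isotopic to the identity. By (a) and (b), the $g$-orbit of $0$ avoids the interior of $U$.

  Finally, $M_n$ moves points by at most $\diam D_n$. So $h_n^{-1}$ converges uniformly to a map $p$ homotopic to the identity, and $pg=Tp$. By the Borel--Cantelli lemma, the sequence $h_n^{-1}(x)$ is eventually constant for almost every $x$, and $p$ is injective on the set of such points.
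\end{proof}

\subsection{A discontinuous transfer function}

Let $g$ be as in Proposition~\ref{pro:base} and let $K$ be the closure of the orbit of $0$. Since $g$ is ergodic by Lemma~\ref{lem:eigen}, the proper compact invariant set $K$ has measure zero. Notice also that $g$ has no periodic points.

\begin{lemma}
  \label{lem:transfer}
  There is a Borel function $F\colon\T^m\to[0,1]$ such that $\varphi:=F\circ g-F$ is continuous, $\abs{\varphi}\leq 1/2$, and there are closed balls $W_k$ converging to $0$ on each of which $F$ is continuous and takes all values in $[0,1]$.
\end{lemma}

\begin{proof}
  For $k\geq 2$ we choose inductively a closed ball $W_k$, within distance $1/k$ of $0$, such that the sets $g^j(W_k)$, $\abs{j}\leq 2^k$, are disjoint from each other, from $K$, and from the sets chosen at previous steps. This is possible because the previous sets form a compact set disjoint from $K$, and there are points outside $K$ arbitrarily close to $0$. Let $b_k\colon W_k\to[0,1]$ be continuous, onto, and zero on $\partial W_k$. Put
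  \begin{displaymath}
    F_k:=\big(1-2^{-k}\abs{j}\big)\,b_k\circ g^{-j}\quad\text{on } g^j(W_k),\quad \abs{j}\leq 2^k,
  \end{displaymath}
  and $F_k:=0$ elsewhere. These functions are continuous, have disjoint supports, and satisfy $\abs{F_k\circ g-F_k}\leq 2^{-k}$. So $F:=\sum_{k\geq 2}F_k$ has the required properties.
\end{proof}

\subsection{Proof of Theorem B}

Let $m=d-1$ and write $\alpha=\alpha_d(\beta,1)$. The vector $\beta\in\R^m$ is totally irrational. Take $g$, $p$, $F$ and $\varphi$ as above, and lifts such that $\tilde p\circ\tilde g=\tilde p+\beta$.

Let $M$ be the quotient of $\R^m\times\R$ by the integer translations of $\R^m$ and the map
\begin{displaymath}
  G(x,t):=\big(\tilde g(x),\,t-1-\varphi(x)\big).
\end{displaymath}
Translation in $t$ induces on $M$ the suspension flow of $g$ with roof function $1+\varphi$. It preserves the finite measure induced by $dx\,dt$, which is non-atomic and has full support. Let $f$ be its time-$\alpha_d$ map, so $f$ is the time-one map of the rescaled flow.

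The space $M$ is homeomorphic to the mapping torus of $g$, and hence to $\T^d$, since $g$ is isotopic to the identity. By the Oxtoby--Ulam theorem we can identify $M$ with $\T^d$ so that the normalized invariant measure becomes $\Leb$. After composing with a linear automorphism, we may assume that the deck transformations $e_1,\ldots,e_m,G^{-1}$ correspond to the canonical basis of $\Z^d$.

Now define
\begin{displaymath}
  \tilde u(x,t):=\big(\tilde p(x),0\big)+\big(t+F(x)\big)(\beta,1)\in\R^d.
\end{displaymath}
The map $G$ decreases $t+F(x)$ by exactly $1$. Hence $\tilde u\circ G=\tilde u-e_d$, and clearly $\tilde u(x+e_i,t)=\tilde u(x,t)+e_i$ for $i\leq m$. Under our identification, $\tilde u-\id$ is therefore $\Z^d$-periodic and locally bounded, and so it is bounded. Since $\tilde u\circ\tilde f=\tilde u+\alpha$, estimate \eqref{eq:bd} holds.

Let $u\colon M\to\T^d$ be the induced map. Each point of $M$ has a unique representative $(x,t)\in\T^m\times\R$ with $0\leq t+F(x)<1$. The value of $u$ determines first $t+F(x)$ and then $p(x)$. Thus $u$ is injective on a set of full measure, and Lemma~\ref{lem:eigen} applies. By Lemma~\ref{lem:transfer}, all the points $(\tilde p(0),0)+t(\beta,1)$, $0<t<1$, are essential limits of $u$ at $(0,0)$. As $\scprod{\ell}{(\beta,1)}\neq 0$ for every $\ell\in\Z^d\setminus\{0\}$, every continuous eigenfunction of $f$ is constant. \qed

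\section{Proofs of Corollaries \ref{cor:dimension} and \ref{cor:denjoy}}
\label{sec:corollaries}

Theorem A is assumed in this section. We start with a positive result that is valid in every dimension.

\begin{proposition}
  \label{pro:rigid}
  If $f\in\Homeo(\T^d)$ is $C^0$-rigid and satisfies \eqref{eq:bd} with $\alpha$ totally irrational, then $f$ is minimal. Consequently, it is a topological extension of $T_\alpha$.
\end{proposition}

\begin{proof}
  There are $n_j\geq 1$ and $p_j\in\Z^d$ such that $G_j:=\tilde f^{n_j}-p_j\to\id$ uniformly. By \eqref{eq:bd}, $G_j$ has rotation vector $v_j:=n_j\alpha-p_j$, so $v_j\to 0$.

  For every $J$, the vectors $(n_j,p_j)$, $j\geq J$, span $\R^{d+1}$. Otherwise they would span a proper rational subspace, which cannot contain $(1,\alpha)$. The linear map $(n,p)\mapsto n\alpha-p$ would be injective on that subspace, and so bounded away from zero on its non-zero integer points, contradicting $v_j\to 0$.

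  Hence, given $\delta>0$, we can relabel so that $G_1,\ldots,G_d$ are $\delta$-close to the identity and $v_1,\ldots,v_d$ are linearly independent. Fix $x\in\R^d$ and put $\Phi(k):=G_1^{k_1}\cdots G_d^{k_d}(x)$ for $k\in\Z^d$. Since the $G_i$ commute, $\abs{\Phi(k+e_i)-\Phi(k)}\leq\delta$. By \eqref{eq:bd}, $\abs{\Phi(k)-x-\sum k_iv_i}\leq C$. So the piecewise multilinear extension of $\Phi$ to $\R^d$ lies at bounded distance from a linear isomorphism, and it is onto by degree theory. Thus the orbit of $x$ is $d\delta$-dense in $\T^d$, and $f$ is minimal. The last assertion is \cite[Proposition A]{JaegerLin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
  The implication $(1)\Rightarrow(2)$ is Poincaré's theorem for $d=1$, and \cite[Corollary 1.1]{Kocsard} for $d=2$. Poincaré recurrence gives $(2)\Rightarrow(3)$, and Theorem B gives $(3)\Rightarrow(1)$.
\end{proof}

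\begin{proof}[Proof of Corollary~\ref{cor:denjoy}]
  Apply Theorem A with $d_0=d$. The continuous eigenfunctions corresponding to $\ell=e_1,\ldots,e_d$ have constant modulus, by ergodicity, and so they define a semi-conjugacy from $f$ to $T_\alpha$. By \eqref{eq:bd}, its action $A$ on homology satisfies $A\alpha-\alpha\in\Z^d$, and therefore $A$ is the identity. The map $f$ is not minimal, so by Proposition~\ref{pro:rigid} it is not $C^0$-rigid.
\end{proof}

\section{Conjugacies adapted to punctured skeleta}
\label{sec:conjugacies}

From now on we fix $d\geq 4$, $0\leq d_0\leq d$ and $0<\eps\leq 1$. Indices of coordinates and of basis vectors are taken modulo $d$, so $x_{k+d}=x_k$ and $e_{k+d}=e_k$. In this section and the next one, $\alpha_k$ denotes the $k$-th term of a sequence of vectors.

\subsection{A flow that opens holes}
\label{sec:flow}

Let $\eta>0$ be small. For each set $I$ consisting of one or two coordinate indices of $\T^{d-1}$, consider the box
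\begin{displaymath}
  B_I:=\left\{\zeta\in\T^{d-1}:\norm{\zeta_i}\geq\eta/2\ \text{ for } i\in I,\quad \norm{\zeta_l}\leq\eta/4\ \text{ for } l\notin I\right\}.
\end{displaymath}
These boxes are compact and pairwise disjoint. Let $B$ be their union. We fix a smooth function $\gamma\colon\R\to[0,1]$ with $\gamma=0$ on $(-\infty,1/2]$ and $\gamma=1$ on $[1,\infty)$.

\begin{lemma}
  \label{lem:flow}
  There is $\eta_*\in(0,1/8)$ such that for every $\eta\leq\eta_*$ there is a smooth divergence-free vector field $X$ on $\T^{d-1}$, vanishing outside $B$, with $\norm{X}_r\leq C_r\eta^{-r-2}$ for all $r$, and with the following properties. Let $\zeta(t)$ be an orbit of $X$ such that $\zeta(0)\in B_I$ and $\norm{\zeta_l(0)}\leq\eta^6$ for all $l\notin I$. Then:
  \begin{enumerate}[(i)]
  \item for each $i\in I$, the function $t\mapsto\norm{\zeta_i(t)-1/2}$ is non-decreasing on $[0,1]$;
  \item if $\norm{\zeta_i(0)-1/2}\geq e^{-1/\eta}$ for some $i\in I$, then $\norm{\zeta_j(1)}\leq\eta$ for some $j\in I$.
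  \end{enumerate}
\end{lemma}

\begin{proof}
  On $B_I$ we use the real coordinates $w_i=\zeta_i-1/2$, $i\in I$, and $v_l=\zeta_l$, $l\notin I$, all taken in $(-1/2,1/2)$. Since $d-1\geq 3$, we can choose an index $l_0\notin I$. Fix a smooth function $\kappa$ which equals $1$ on $[-1/8,1/8]$ and vanishes outside $(-1/4,1/4)$. Put
  \begin{displaymath}
    G(w):=\prod_{i\in I}\gamma\Big(\frac{1/2-\abs{w_i}}{\eta}\Big),\qquad V(v):=v_{l_0}\prod_{l\notin I}\kappa(v_l/\eta),
  \end{displaymath}
  and
  \begin{displaymath}
    X_I:=G^2\,\frac{\partial V}{\partial v_{l_0}}\sum_{i\in I}w_i\frac{\partial}{\partial w_i}-V\,\Div_w(G^2w)\,\frac{\partial}{\partial v_{l_0}}.
  \end{displaymath}
  This field is divergence-free and extends smoothly by zero. We take $X:=\eta^{-1}\sum_IX_I$, and the bound on $\norm{X}_r$ is clear.

  Let us follow the given point under $X_I$ for $0\leq t\leq 1/\eta$. The coordinates $v_l$ with $l\neq l_0$ are constant. As long as $\abs{v_{l_0}}\leq\eta/8$, we have
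  \begin{equation}
    \label{eq:ode}
    \dot w=G^2w,\qquad \dot v_{l_0}=-\Div_w(G^2w)\,v_{l_0}.
  \end{equation}
  If $G(w(0))=0$, the point is fixed and both claims are trivial. Otherwise $G$ stays positive along the orbit, and
  \begin{displaymath}
    \frac{d}{dt}\,\frac1G=-\scprod{\nabla G}{w},\qquad \Div_w(G^2w)=\abs{I}G^2+\frac{d}{dt}\log G^2.
  \end{displaymath}
  We have $G\leq 1$ and $\abs{\nabla G}\leq C/\eta$, with $C$ an absolute constant. So the first identity gives $G(w(0))/G(w(t))\leq 1+C\eta^{-2}$, and then the second one gives
  \begin{displaymath}
    \abs{v_{l_0}(t)}\leq\eta^6\big(1+C\eta^{-2}\big)^2<\eta/8,
  \end{displaymath}
  provided $\eta$ is small. Hence \eqref{eq:ode} holds on the whole time interval, and (i) follows.

  As long as $\abs{w_i}\leq 1/2-\eta$ for all $i\in I$, we have $G=1$ and $w(t)=e^tw(0)$. Under the hypothesis of (ii) this cannot last until $t=1/\eta$. Together with (i), this proves (ii).
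\end{proof}

\subsection{The rotation vector}
\label{sec:frequencies}

Let $p_1,\ldots,p_d$ be the first $d$ odd primes, and extend this sequence $d$-periodically. Let $n_{1-d}$ be a large power of $p_{1-d}$. For $k>1-d$, let $n_k$ be the least power of $p_k$ such that
\begin{displaymath}
  \log\log n_k\geq(\log\log n_{k-1})^2.
\end{displaymath}
Writing $L_k:=\log n_k$, we have $(\log L_{k-1})^2\leq\log L_k\leq(\log L_{k-1})^2+1$, and so $\log L_{k+d}\leq(1+\log L_k)^{2^d}$. Therefore, for every constant $C$,
\begin{equation}
  \label{eq:growth}
  L_{k-1}^C\leq L_k\quad\text{and}\quad L_{k+d}^C\leq n_k,
\end{equation}
as soon as $n_k$ exceeds a threshold depending only on $C$ and $d$. We shall use both the lower and the upper bound on the growth.

For $k\geq 1$ we define
\begin{displaymath}
  m_k:=\frac{n_k}{n_{k-d}},\qquad q_k:=n_{k-d+1}\cdots n_{k-1},\qquad \eta_k:=\frac1{L_{k+d-1}},\qquad \delta_k:=\frac1{n_{k-d}}.
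\end{displaymath}
Each $m_k$ is an odd multiple of $p_k$. By \eqref{eq:growth}, if $n_{1-d}$ is large enough, then $\eta_1\leq\eta_*$, $\sum_k\delta_k\leq\eps/4$ and, for all $k\geq 1$,
\begin{equation}
  \label{eq:parameters}
  \eta_{k+1}\leq\eta_k^6,\qquad \frac1{\eta_k}\leq n_{k-1},\qquad \frac{q_k}{m_k}\leq\frac{\eta_k}8,\qquad \frac{\sqrt d}{n_{k-d+1}}+\frac{q_k}{n_k}\leq\delta_k.
\end{equation}
The choice of $\eta_k$ is made so that
\begin{equation}
  \label{eq:lookahead}
  e^{-1/\eta_k}=\frac1{n_{k+d-1}}\leq\frac1{8m_i},\quad\text{for } k<i<k+d.
\end{equation}
We stress that the constants $C_r$ below depend neither on $k$ nor on $n_{1-d}$.

Choose $\alpha_1:=\sum_{j=1}^d(a_j/n_{j-d})e_j$, where each $a_j$ is an integer prime to $p_j$. For large $n_{1-d}$, this vector can be taken as close as we wish to any given one. Let
\begin{displaymath}
  \alpha_{k+1}:=\alpha_k+\frac{e_k}{n_k},\qquad \alpha:=\lim_{k\to\infty}\alpha_k.
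\end{displaymath}
By induction, for $k\leq j<k+d$ the $j$-th coordinate of $\alpha_k$ has order exactly $n_{j-d}$ in $\T$.

The vector $\alpha$ is totally irrational. Indeed, suppose that $\scprod{\ell}{\alpha}\in\Z$, with $\ell\in\Z^d$ and $\ell_i\neq 0$. For $k\equiv i\pmod d$, the integer $n_{k-d}q_k\scprod{\ell}{\alpha-\alpha_k}$ equals $(\ell_i+o(1))\,n_{k-d}q_k/n_k$. For large $k$ this is non-zero and tends to zero, a contradiction.

Finally, for $j\geq 1$ consider the homomorphisms
\begin{displaymath}
  \xi_j\colon\T^d\to\T,\qquad \xi_j(x):=n_{j-d}\,x_j.
\end{displaymath}
We regard $(\xi_k,\ldots,\xi_{k+d-1})$ as normalized coordinates on the cells of the $k$-th grid. Since $\xi_{k+d}=m_k\xi_k$, the next grid is obtained by cutting each cell into $m_k$ slices in the direction $e_k$.

\subsection{The conjugacy of step $k$}
\label{sec:step}

Fix $k\geq 1$ and abbreviate $\eta=\eta_k$, $q=q_k$. We write points of $\T^d$ as $x=(z,y)$, with $z=x_k$ and $y=(x_{k+1},\ldots,x_{k+d-1})$, and we put
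\begin{displaymath}
  \zeta=(\zeta_j)_{k<j<k+d}:=(\xi_j)_{k<j<k+d}.
\end{displaymath}
The map $y\mapsto\zeta(y)$ is a covering of $\T^{d-1}$ of degree $q$. The vectors $\alpha_k$ and $\alpha_{k+1}$ have the same $y$-component $\omega$, and by the Chinese remainder theorem $\omega$ generates the kernel of this covering. Also, $\xi_k(\alpha_{k+1})=1/m_k$.

Let $B$ and $X$ be as in \S\ref{sec:flow}, and let $\varphi^t$ be the lift of the flow of $X$ to the $y$-torus. Let $B^0$ be the set of those $y$ such that, for one of the sets $I$,
\begin{displaymath}
  y_j\in n_{j-d}^{-1}\,[\eta/2,1-\eta/2]\ \text{ for } j\in I,\qquad y_j\in n_{j-d}^{-1}\,[-\eta/4,\eta/4]\ \text{ for } j\notin I.
\end{displaymath}
Then $\zeta^{-1}(B)$ is the disjoint union of the $\varphi^t$-invariant sets $B^0+s\omega$, $0\leq s<q$. We now define three volume-preserving $C^\infty$ diffeomorphisms of $\T^d$.

\subsubsection*{The plug}
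Let $\theta(t):=\gamma(2\norm{t}/\eta)$ for $t\in\T$. Thus $\theta(t)=0$ if $\norm{t}\leq\eta/4$, and $\theta(t)=1$ if $\norm{t}\geq\eta/2$. Put
\begin{displaymath}
  g_k(z,y):=\big(z,\ \varphi^{\theta(\xi_k-s/m_k)}(y)\big),\quad\text{if } y\in B^0+s\omega,\ 0\leq s<q,
\end{displaymath}
where $\xi_k=n_{k-d}z$, and let $g_k:=\id$ elsewhere.

\subsubsection*{The small shear}
Fix a smooth $\chi_0\colon\R\to[0,1]$, supported in $[-3/8,7/8]$ and equal to $1$ on $[-1/8,5/8]$, whose integer translates add up to $1$. Let $\chi(y):=\prod_j\chi_0(n_{j-d}y_j)$, where each $y_j$ is represented in $[-1/2,1/2)$. Then $\sum_{s=0}^{q-1}\chi(y-s\omega)=1$. Put
\begin{displaymath}
  S(y):=\sum_{s=0}^{q-1}s\,\chi(y-s\omega),\qquad \sigma_k(z,y):=\Big(z-\frac{S(y)}{n_k},\,y\Big).
\end{displaymath}
We have $0\leq S<q$, and $S(y)=0$ if $\norm{y_j}\leq 1/(8n_{j-d})$ for all $j$. Moreover,
\begin{equation}
  \label{eq:integer}
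  S(y)\in\Z\quad\text{whenever each $\zeta_j(y)$ is within $1/8$ of $\{0,1/2\}$.}
\end{equation}

\subsubsection*{The large shear}
Fix a smooth function $b$ from $\R^{d-1}$ onto $[0,1]$, supported in $[1/8,1/4]^{d-1}$. Let $\eps_k:=0$ if $k$ is congruent modulo $d$ to one of $1,\ldots,d_0$, and $\eps_k:=\eps/4$ otherwise. Representing $\zeta(y)$ in $[0,1)^{d-1}$, put
\begin{displaymath}
  \tau_k(z,y):=\big(z+\eps_k\,b(\zeta(y)/\eta),\,y\big).
\end{displaymath}
This map is supported in the union of tubes
\begin{displaymath}
  E_k:=\left\{(z,y):\zeta(y)\in[\eta/8,\eta/4]^{d-1}\right\}.
\end{displaymath}
Since $E_k$ is disjoint from $\supp g_k$, the map $\tau_k$ commutes with $g_k$. It also commutes with $\sigma_k$ and with $T_{\alpha_{k+1}}$.

\medskip
The conjugacy of step $k$ is
\begin{displaymath}
  H_k:=\sigma_k\,g_k\,\tau_k.
\end{displaymath}
Notice that $H_k(E_k)=E_k$. We always lift these maps to $\R^d$ by their defining formulas.

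\begin{lemma}
  \label{lem:step}
  We have $H_kT_{\alpha_{k+1}}H_k^{-1}=\psi_kT_{\alpha_k}$, where $\psi_k$ is supported in
  \begin{displaymath}
    Z_k:=\left\{x\in\T^d:\norm{x_j}\leq 1/n_j\ \text{ for } k-d<j<k\right\}.
  \end{displaymath}
  Furthermore:
  \begin{enumerate}[(i)]
  \item $g_k(x)=x$ whenever $\norm{\xi_k(x)}\leq\eta_k/8$;
  \item the lift of $\sigma_kg_k$ moves each point by at most $\delta_k$;
  \item $[\sigma_k\tau_k]_r\leq n_{k-1}^{C_r}$ and $[g_k]_r\leq\exp\big(L_{k+d-1}^{C_r}\big)$;
  \item $\norm{\sigma_k-\id}_r+\norm{\psi_k-\id}_r\leq n_{k-1}^{C_r}/n_k$, as soon as $n_k$ exceeds a threshold depending only on $r$ and $d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The translation $T_{\alpha_{k+1}}$ increases $\xi_k$ by $1/m_k$ and sends $B^0+s\omega$ to $B^0+(s+1)\omega$. So it preserves $\xi_k-s/m_k$, except when $s=q-1$. Hence $g_kT_{\alpha_{k+1}}g_k^{-1}=c\,T_{\alpha_{k+1}}$, where
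  \begin{displaymath}
    c(z,y)=\big(z,\ \varphi^{\theta(\xi_k)-\theta(\xi_k-q/m_k)}(y)\big)\quad\text{for } y\in B^0,
  \end{displaymath}
  and $c=\id$ elsewhere. Next, shifting the summation index in the definition of $S$ gives
  \begin{displaymath}
    S(y+\omega)=S(y)+1-q\,\chi(y+\omega).
  \end{displaymath}
  Therefore $\sigma_kT_{\alpha_{k+1}}\sigma_k^{-1}=c'\,T_{\alpha_k}$, with $c'(z,y)=(z+q\chi(y)/n_k,\,y)$. Since $\tau_k$ commutes with $T_{\alpha_{k+1}}$, we obtain the desired identity with
  \begin{displaymath}
    \psi_k=(\sigma_k\,c\,\sigma_k^{-1})\,c'.
  \end{displaymath}
  Both $c$ and $c'$ are supported in $Z_k$, and $\sigma_k$ preserves $Z_k$. So $\supp\psi_k\subset Z_k$.

  Claim (i) follows from $q/m_k\leq\eta/8$. For (ii), note that $g_k$ moves $y$ inside a box of diameter at most $\sqrt d/n_{k-d+1}$, and use \eqref{eq:parameters}.

  The derivatives of $S$ and of $b(\zeta/\eta)$ up to order $r$ are bounded by $n_{k-1}^{C_r}$, because $q\leq n_{k-1}^d$ and $1/\eta\leq n_{k-1}$. This gives the first estimate in (iii), and shows that $\norm{\sigma_k-\id}_r$ and $\norm{c'-\id}_r$ are at most $n_{k-1}^{C_r}/n_k$. In the local coordinates $(\xi_k,\zeta)$, the map $g_k$ is the time-one map of a field $\theta(\xi_k-s/m_k)X(\zeta)$, whose $C^r$ norm is at most $C_r\eta^{-2r-2}$. The change to these coordinates is linear, with factors between $1$ and $n_{k-1}$. So (E3) gives the second estimate in (iii).

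  Finally, $c$ is the time-one map of a field whose $C^r$ norm is at most
  \begin{displaymath}
    C_r\,n_{k-1}^r\,\frac q{m_k}\,\norm{\theta}_{r+1}\norm{X}_r\leq\frac{n_{k-1}^{C_r}}{n_k}.
  \end{displaymath}
  By \eqref{eq:growth} this is small when $n_k$ is large. Now (iv) follows from (E3), (E2) and (E4).
\end{proof}

\subsection{Nested punctured skeleta}
\label{sec:nested}

For $k\geq 1$, let $Q_k$ be the compact set of points $x\in\T^d$ which satisfy the following two conditions:
\begin{enumerate}
\item[$(\mathrm S_k)$] at most two of the numbers $\norm{\xi_j(x)}$, $k\leq j<k+d$, exceed $\eta_k$;
\item[$(\mathrm P_k)$] there is no pair $k\leq i<j<k+d$ such that
  \begin{equation}
    \label{eq:hole}
    \norm{\xi_i(x)-1/2}<\frac1{8m_i}\quad\text{and}\quad\norm{\xi_j(x)-1/2}<\frac18.
  \end{equation}
\end{enumerate}
So $Q_k$ is a thin neighborhood of the $2$-skeleton of the $k$-th grid, with a slit removed at the center of each $2$-face. The next lemma is the heart of the construction.

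\begin{lemma}
  \label{lem:nested}
  For every $k\geq 1$ we have $E_k\subset Q_k\setminus Q_{k+1}$ and $H_k(Q_{k+1})\subset Q_k$.
\end{lemma}

\begin{proof}
  We keep the notation of \S\ref{sec:step}. On $E_k$ all the numbers $\norm{\zeta_j}$ lie in $(\eta_{k+1},\eta]$, and there are $d-1\geq 3$ of them. This proves the first assertion.

  Let $x=(z,y)\in Q_{k+1}$. Then $\tau_k(x)=x$, so $x'=(z',y'):=H_k(x)=\sigma_kg_k(x)$. Write $\zeta=\zeta(y)$ and $\zeta'=\zeta(y')$. If $\zeta\notin B$, then $\zeta'=\zeta$. If $\zeta\in B$, then $\zeta'$ is obtained from $\zeta$ by flowing along $X$ for the time $t=\theta(\xi_k(x)-s/m_k)\in[0,1]$. Since $\xi_k(x')=\xi_k(x)-S(y')/m_k$ and $q/m_k\leq\eta/8$, in the latter case
  \begin{equation}
    \label{eq:active}
    \norm{\xi_k(x')}>\eta\quad\Longrightarrow\quad t=1.
  \end{equation}
  Let us call a coordinate \emph{large} when its distance to $0$ exceeds $\eta$.

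  \smallskip
  \emph{Condition $(\mathrm S_k)$, and condition $(\mathrm P_k)$ for pairs with $i>k$.} Suppose first that $\zeta$ lies in no box $B_I$ with $\abs{I}=2$. Then $\zeta'$ has at most one large coordinate. This is clear if $\zeta$ lies in a box with $\abs{I}=1$, because the box is invariant. If $\zeta\notin B$, then $\zeta'=\zeta$, and two large coordinates would place $\zeta$ in a box with $\abs{I}=2$, by $(\mathrm S_{k+1})$. So both conditions hold in this case.

  Suppose now that $\zeta\in B_{\{i,j\}}$ with $i<j$. Then $\zeta'$ lies in the same box, so its coordinates other than $\zeta'_i$ and $\zeta'_j$ are not large. By $(\mathrm S_{k+1})$, the remaining coordinates of $\zeta$ satisfy $\norm{\zeta_l}\leq\eta_{k+1}\leq\eta^6$, and Lemma~\ref{lem:flow} applies. By $(\mathrm P_{k+1})$,
  \begin{displaymath}
    \norm{\zeta_i-1/2}\geq\frac1{8m_i}\quad\text{or}\quad\norm{\zeta_j-1/2}\geq\frac18.
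  \end{displaymath}
  By Lemma~\ref{lem:flow}(i) the same alternative holds for $\zeta'$. So $x'$ does not satisfy \eqref{eq:hole} for any pair of indices greater than $k$. If $\xi_k(x')$ is not large, then $(\mathrm S_k)$ holds. If it is large, then $t=1$ by \eqref{eq:active}. In that case \eqref{eq:lookahead} and Lemma~\ref{lem:flow}(ii) show that one of $\zeta'_i$, $\zeta'_j$ is not large, and again $(\mathrm S_k)$ holds.

  \smallskip
  \emph{Condition $(\mathrm P_k)$ for pairs with $i=k$.} Arguing by contradiction, suppose that for some $j$,
  \begin{equation}
    \label{eq:bad}
    \norm{\xi_k(x')-1/2}<\frac1{8m_k}\quad\text{and}\quad\norm{\zeta'_j-1/2}<\frac18.
  \end{equation}
  We already know that $x'$ satisfies $(\mathrm S_k)$, so no other coordinate of $\zeta'$ is large. By \eqref{eq:integer}, $S(y')$ is an integer, and therefore
  \begin{displaymath}
    \xi_{k+d}(x)=n_kz=n_kz'=m_k\,\xi_k(x')\quad\text{in }\T.
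  \end{displaymath}
  Since $m_k$ is odd, we get $\norm{\xi_{k+d}(x)-1/2}<1/8$.

  By $(\mathrm S_{k+1})$, at most one of the numbers $\norm{\zeta_l}$ can now exceed $\eta_{k+1}$. On the other hand, $\norm{\zeta_j}\geq\eta/2$: either $\zeta=\zeta'$, or both points lie in the same box $B_I$, and then $j\in I$. So $\zeta\in B_{\{j\}}$ and $\norm{\zeta_l}\leq\eta^6$ for $l\neq j$. Condition $(\mathrm P_{k+1})$ for the pair $(j,k+d)$, together with \eqref{eq:lookahead}, gives
  \begin{displaymath}
    \norm{\zeta_j-1/2}\geq\frac1{8m_j}\geq e^{-1/\eta}.
  \end{displaymath}
  As $t=1$ by \eqref{eq:active}, Lemma~\ref{lem:flow}(ii) yields $\norm{\zeta'_j}\leq\eta$. This contradicts \eqref{eq:bad}.
\end{proof}

\section{Proof of Theorem A}
\label{sec:proofA}

For $k\leq 0$, let $g_k$, $\sigma_k$, $\tau_k$, $H_k$ and $h_k$ be the identity. We define
\begin{displaymath}
  h_k:=H_1\cdots H_k\quad(k\geq 1),\qquad f_k:=h_k\,T_{\alpha_{k+1}}\,h_k^{-1}\quad(k\geq 0).
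\end{displaymath}
These are volume-preserving $C^\infty$ diffeomorphisms, and $f_0=T_{\alpha_1}$.

\subsection{Smooth convergence}

By Lemma~\ref{lem:step},
\begin{displaymath}
  f_k=\Psi_kf_{k-1},\quad\text{where }\Psi_k:=h_{k-1}\,\psi_k\,h_{k-1}^{-1}.
\end{displaymath}
Our bounds on the derivatives of $h_{k-1}$ are much too weak to estimate $\Psi_k$ directly, because of the plugs $g_j$ with $k-d<j<k$. However, these plugs do not act on the support of $\psi_k$. More precisely, we claim that on $Z_k$ the map $h_{k-1}$ coincides with
\begin{displaymath}
  P_k:=h_{k-d}\,(\sigma_{k-d+1}\tau_{k-d+1})\cdots(\sigma_{k-1}\tau_{k-1}).
\end{displaymath}

Indeed, if $x\in Z_k$, $j\geq 1$ and $k-d<j<k$, then $\norm{\xi_j(x)}\leq 1/m_j\leq\eta_j/8$. By Lemma~\ref{lem:step}(i), $g_j$ fixes every point having the same $j$-th coordinate as $x$. On such a point $H_j$ acts as $\sigma_j\tau_j$, which changes only the $j$-th coordinate. Since $k-1,\ldots,k-d+1$ are distinct modulo $d$, the claim follows by applying $H_{k-1},\ldots,H_{k-d+1}$ in turn.

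As $\supp\psi_k\subset Z_k$, we conclude that $\Psi_k=P_k\psi_kP_k^{-1}$. Now $P_k$ is a composition of at most $2k$ maps, each of the form $\sigma_j\tau_j$ with $j<k$, or $g_j$ with $j\leq k-d$. By Lemma~\ref{lem:step}(iii), (E1) and the inequality $k\leq L_{k-1}$, we get $[P_k]_{r+1}\leq\exp(L_{k-1}^{C_r})$. Then (E2), Lemma~\ref{lem:step}(iv) and \eqref{eq:growth} give
\begin{equation}
  \label{eq:small}
  \norm{\Psi_k-\id}_r\leq\exp\big(L_{k-1}^{C_r}-L_k\big)\leq n_k^{-1/2},
\end{equation}
as soon as $n_k$ exceeds a threshold depending only on $r$ and $d$.

By (E4), $f_k$ converges in $C^\infty$ to a volume-preserving diffeomorphism $f$, and the lifts $\tilde f_k$ converge to a lift $\tilde f$. Given $r$, if $n_{1-d}$ is large then \eqref{eq:small} holds for all $k\geq 1$, and $f$ is as $C^r$-close to $T_{\alpha_1}$ as we wish. By the freedom in the choice of $\alpha_1$, we can thus place $f$ in any $C^\infty$ neighborhood of any translation.

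\subsection{Bounded deviations and non-minimality}

Given $x\in\T^d$, write $x^{(k)}:=h_{k-1}^{-1}(x)$, so that $x^{(k)}=H_k(x^{(k+1)})$. By Lemma~\ref{lem:nested},
\begin{equation}
  \label{eq:escape}
  x^{(k)}\notin Q_k\quad\Longrightarrow\quad x^{(j)}\notin Q_j,\ \text{ and hence } x^{(j)}\notin E_j,\quad\forall j\geq k.
\end{equation}
If $x^{(k)}\in E_k$, then $x^{(k+1)}\in E_k$ as well, and so $x^{(k+1)}\notin Q_{k+1}$. Therefore, \emph{for each $x$ there is at most one index $k$ with $x^{(k)}\in E_k$.}

By Lemma~\ref{lem:step}(ii), in the universal cover we have
\begin{equation}
  \label{eq:increment}
  \abs{x^{(k+1)}-x^{(k)}+t_k(x)\,e_k}\leq\delta_k,
\end{equation}
where $0\leq t_k(x)\leq\eps_k$ is the contribution of $\tau_k$, which vanishes unless $x^{(k)}\in E_k$. Consequently, the lift of $h_k^{-1}$ moves each point by at most $\eps/4+\sum_j\delta_j\leq\eps/2$, and so does the lift of $h_k$. This implies
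\begin{displaymath}
  \abs{\tilde f_k^n(x)-x-n\alpha_{k+1}}\leq\eps,\quad\forall x\in\R^d,\ \forall n\in\Z.
\end{displaymath}
Letting $k\to\infty$, we obtain (i).

Every $H_k$ fixes $0$, and $\xi_{k+1},\ldots,\xi_{k+d}$ all vanish at the multiples of $\alpha_{k+1}$. So, for every $n\in\Z$,
\begin{displaymath}
  f_k^n(0)=h_k(n\alpha_{k+1})\in h_k(Q_{k+1})\subset Q_1.
\end{displaymath}
Hence the $f$-orbit of $0$ lies in the proper compact subset $Q_1$ of $\T^d$, which proves (iii).

\subsection{The measurable isomorphism}

By \eqref{eq:increment}, the limit
\begin{displaymath}
  u(x):=\lim_{k\to\infty}h_k^{-1}(x)
\end{displaymath}
exists at every point and defines a Borel map. By \eqref{eq:escape}, the convergence is locally uniform outside the compact set $K:=\bigcap_kh_{k-1}(Q_k)$. This set has measure zero, because $\Leb(Q_k)\leq 2d\eta_k$. So $u$ is continuous outside a compact null set.

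We have $f_j(x)=f_k(x)$ for all $j\geq k$, unless $f_k(x)\in\bigcup_{j>k}\supp\Psi_j$. This exceptional set of points has measure at most $\sum_{j>k}\Leb(Z_j)$, which tends to zero. Thus, for almost every $x$, we have $f(x)=f_k(x)$ for all large $k$. Passing to the limit in $h_k^{-1}f_k=T_{\alpha_{k+1}}h_k^{-1}$, we get $u\circ f=T_\alpha\circ u$ almost everywhere.

At each point of $\supp(g_k\tau_k)$, one of the coordinates $\xi_j$, $k<j<k+d$, satisfies $\norm{\xi_j}\leq\eta_k/4$. So this support has measure at most $d\eta_k$. By the Borel--Cantelli lemma, almost every $x$ satisfies $x^{(k)}=\sigma_k(x^{(k+1)})$ for all large $k$. Let $x$ and $\bar x$ be two such points with $u(x)=u(\bar x)$. For large $k$, the map $\sigma_k$ is $(1+n_k^{-1/2})$-Lipschitz, by Lemma~\ref{lem:step}(iv). So, for a sufficiently large fixed $k$,
\begin{displaymath}
  \mathrm{dist}\big(x^{(k)},\bar x^{(k)}\big)\leq 2\,\mathrm{dist}\big(x^{(j)},\bar x^{(j)}\big)\longrightarrow 0,\quad\text{as } j\to\infty.
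\end{displaymath}
Hence $x=\bar x$. So $u$ is injective on a set of full measure, and Lemma~\ref{lem:eigen} gives (ii).

\subsection{The continuous eigenfunctions}

If $1\leq i\leq d_0$, then $\eps_k=0$ for all $k\equiv i\pmod d$. By \eqref{eq:increment}, the $i$-th coordinate of $u$ is a uniform limit of continuous maps. So $\phi_\ell=e^{2\pi\sqrt{-1}\scprod{\ell}{u}}$ is a continuous eigenfunction for every $\ell\in\Z^{d_0}\times\{0\}^{d-d_0}$.

Now let $d_0<i\leq d$. We shall prove that
\begin{equation}
  \label{eq:segment}
  -\frac{t\eps}4\,e_i\ \text{ is an essential limit of $u$ at $0$,}\quad\forall t\in(0,1).
\end{equation}
Consider the boxes
\begin{displaymath}
  V_k:=\Big\{x\in\T^d:\norm{x_j}\leq\frac{\eta_k}{4n_{j-d}}\ \text{ for } k\leq j<k+d\Big\},
\end{displaymath}
which shrink to $0$. If $x\in V_k$ and $1\leq l<k$, then
\begin{displaymath}
  n_{j-d}\norm{x_j}\leq\eta_k/4<\eta_l/8,\quad\text{for } l<j<l+d.
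\end{displaymath}
So $x$ is fixed by $g_l$, $\sigma_l$ and $\tau_l$. Hence $h_{k-1}=\id$ on $V_k$.

Take $k\equiv i\pmod d$ and $x\in V_k\cap E_k$. In the notation of \S\ref{sec:step}, we have $\zeta\notin B$ and $S=0$ along the whole circle $x+\R e_i$. Therefore
\begin{displaymath}
  x^{(k+1)}=H_k^{-1}(x)=x-\frac\eps4\,b(\zeta/\eta_k)\,e_i.
\end{displaymath}
Since $x^{(k)}=x\in E_k$, we have $t_j(x)=0$ for all $j>k$. By \eqref{eq:increment}, the distance from $u(x)$ to $x^{(k+1)}$ is at most $\sum_{j>k}\delta_j$. Moreover, the set of points of $V_k\cap E_k$ where $\abs{b(\zeta/\eta_k)-t}<1/k$ has positive measure. Letting $k\to\infty$ along this residue class, we obtain \eqref{eq:segment}.

By Lemma~\ref{lem:eigen}, $\phi_\ell$ has no continuous version when $\ell_i\neq 0$ for some $i>d_0$. This proves (iv), and completes the proof of Theorem A. \qed

\begin{thebibliography}{BCJL09}

\bibitem[AK70]{AK}
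D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem[BCJL09]{BCJL}
F.~Béguin, S.~Crovisier, T.~Jäger, and F.~Le Roux, \emph{Denjoy constructions for fibered homeomorphisms of the torus}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5851--5883.

\bibitem[BCL07]{BCL}
F.~Béguin, S.~Crovisier, and F.~Le Roux, \emph{Construction of curious minimal uniquely ergodic homeomorphisms on manifolds: the Denjoy--Rees technique}, Ann. Sci. École Norm. Sup. (4) \textbf{40} (2007), 251--308.

\bibitem[CK26]{CK}
H.~Corrêa and A.~Kocsard, \emph{Bounded vertical deviations and irrational circle factors in Dehn twist classes}, preprint arXiv:2609.11627, 2026.

\bibitem[Fay02]{Fayad}
B.~Fayad, \emph{Analytic mixing reparametrizations of irrational flows}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 437--468.

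\bibitem[GH55]{GH}
W.~Gottschalk and G.~Hedlund, \emph{Topological dynamics}, Amer. Math. Soc. Colloq. Publ., vol.~36, 1955.

\bibitem[Jäg09a]{JaegerBMM}
T.~Jäger, \emph{The concept of bounded mean motion for toral homeomorphisms}, Dyn. Syst. \textbf{24} (2009), 277--297; arXiv:0802.4187.

\bibitem[Jäg09b]{JaegerLin}
T.~Jäger, \emph{Linearization of conservative toral homeomorphisms}, Invent. Math. \textbf{176} (2009), 601--616.

\bibitem[JT17]{JT}
T.~Jäger and F.~Tal, \emph{Irrational rotation factors for conservative torus homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1537--1546.

\bibitem[Koc21]{Kocsard}
A.~Kocsard, \emph{Periodic point free homeomorphisms and irrational rotation factors}, Ergodic Theory Dynam. Systems \textbf{41} (2021); arXiv:1908.05746.

\bibitem[OU41]{OU}
J.~C. Oxtoby and S.~M. Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. (2) \textbf{42} (1941), 874--920.

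\bibitem[Qua97]{Quas}
A.~Quas, \emph{Rigidity of continuous coboundaries}, Bull. London Math. Soc. \textbf{29} (1997), 595--600.

\bibitem[Ree81]{Rees}
M.~Rees, \emph{A minimal positive entropy homeomorphism of the $2$-torus}, J. London Math. Soc. (2) \textbf{23} (1981), 537--550.

\bibitem[Wil66]{Wilson}
F.~W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. (2) \textbf{84} (1966), 529--536.

\bibitem[WZ18]{WZ}
J.~Wang and Z.~Zhang, \emph{The rigidity of pseudo-rotations on the two-torus and a question of Norton--Sullivan}, Geom. Funct. Anal. \textbf{28} (2018), 1487--1516.

\bibitem[Yoc95]{Yoccoz}
J.-C. Yoccoz, \emph{Centralisateurs et conjugaison différentiable des difféomorphismes du cercle}, Astérisque \textbf{231} (1995), 89--242.

\end{thebibliography}

\end{document}
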